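\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\rho}{\varrho}

\begin{document}

\parindent 0pc
\parskip 6pt

\title[A uniform Hopf boundary lemma]{A uniform Hopf boundary lemma for quasilinear problems via moving spheres, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for $p\ge N$, positive solutions of the Dirichlet problem for $-\Delta_pu=f(x,u)$ satisfy a Hopf lemma in an explicit neighborhood of the boundary, which depends neither on the solution nor on the behaviour of $f$ in $u$. The source is positive, possibly singular, and of arbitrary growth, and the domain need not be convex or bounded. The statement is false for every $p<N$. The proof rests on a method of moving spheres that does not require conformal invariance. As applications we classify all solutions in the half space and obtain a priori bounds in nonconvex domains.
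\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the behaviour near the boundary of weak solutions to
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
-\Delta_p u=f(x,u) & \text{in }\Omega\\
u>0 & \text{in }\Omega\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $p>1$, $N\ge2$ and $\Omega\subsetneq\R^N$ is open. The assumptions on the source are:
\begin{itemize}
\item[$(f_1)$] $f:\R^N\times(0,\infty)\to(0,\infty)$ is locally Lipschitz continuous;
\item[$(f_2)$] there is $\Lambda\ge0$ such that $|\log f(x,t)-\log f(y,t)|\le\Lambda|x-y|$ for all $x,y,t$;
\item[$(f_3)$] there is $t_0>0$ such that either (a) $f(x,\cdot)$ is nonincreasing in $(0,t_0)$ for all $x$, or (b) $f$ is bounded on bounded subsets of $\R^N\times(0,t_0)$.
\end{itemize}
Nothing is required as $t\to\infty$, and autonomous sources correspond to $\Lambda=0$. The model case is $f(t)=t^{-\gamma}+g(t)$, with $\gamma>0$ and $g\ge0$ locally Lipschitz in $[0,\infty)$. The gradient of a solution may then be unbounded \cite{LM}, and solutions are understood in the local sense of Definition \ref{def}.

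Esposito and Sciunzi \cite{ES} proved that, for singular sources of this kind with $\gamma>1$, a solution increases strictly along the inward directions in some neighborhood of the boundary. Their neighborhood is produced by a blow-up argument and depends on the solution. In the study of families of solutions one needs a neighborhood that does not. Already for the Laplacian, Gidas, Ni and Nirenberg \cite[p.~223]{GNN} asked whether there is a neighborhood of $\partial\Omega$, independent of $f=f(u)$ and of $u$, that contains no critical point of $u$. They obtained it in the plane for $f\ge0$ and left the case $N>2$ open; see also \cite{CP}.

We say that $\Omega$ satisfies the \emph{ball condition with radius $\rho$} if for every $y\in\partial\Omega$ there is a unit vector $\mathbf n(y)$ with
\[
B_\rho(y+\rho\,\mathbf n(y))\subset\Omega,\qquad B_\rho(y-\rho\,\mathbf n(y))\cap\Omega=\emptyset .
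\]
Such a set is of class $C^{1,1}$, and every bounded $C^2$ domain satisfies the condition for some $\rho$. Let $d(x):=\dist(x,\partial\Omega)$ and $I_\delta(\partial\Omega):=\{x\in\Omega: d(x)<\delta\}$. Each $x\in I_\rho(\partial\Omega)$ has a unique nearest point $\hat x\in\partial\Omega$, and we write
\[
\eta(x):=\frac{x-\hat x}{|x-\hat x|}=\mathbf n(\hat x).
\]
Our main result is the following, where $1/\Lambda=\infty$ if $\Lambda=0$.

\begin{thm}\label{Hopf}
Let $p\ge N$, let $\Omega$ satisfy the ball condition with radius $\rho$, and assume $(f_1)$--$(f_3)$. For $\beta\in(0,1]$ set
\[
\delta:=\frac{\beta^4}{20}\min\Big\{\rho,\frac1\Lambda\Big\}.
\]
Then every solution of \eqref{P} satisfies
\[
\partial_\nu u(x)>0\qquad\text{for all }x\in I_\delta(\partial\Omega)
\]
and all unit vectors $\nu$ with $\nu\cdot\eta(x)\ge\beta$. In particular, if $f=f(u)$, no solution has a critical point at distance less than $\rho/20$ from $\partial\Omega$.
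\end{thm}

For autonomous sources in strictly convex domains, a uniform neighborhood is provided by the moving plane method \cite{GNN,DS,DP}. Near a concave part of the boundary planes are of no use. For $p=2$ one first applies the Kelvin transform, as in \cite{GNN,FLN}, and in the plane this also allows for a dependence on $x$, see \cite{CL,MW}. Thus for $p=N=2$ and regular sources the theorem is essentially known. The same idea underlies the method of moving spheres, see \cite{LZ,DQ}. The $N$-Laplacian is conformally invariant as well, but for $p\ne2,N$ there is no Kelvin transform \cite{Lin}.

Our point is that invariance is not needed. An inversion creates a first order term with coefficient $p-N$, which has no sign in general. It does have a sign at a first contact point, and there it is favourable when $p\ge N$. Moreover the inequality at that point is strict, so that we need no information on the critical set of $u$.

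The positivity of $f$ cannot be dropped when $p>2$, since a zero of $f$ may produce a flat core arbitrarily close to the boundary \cite{KV}. The condition $p\ge N$ is also necessary, in every bounded smooth domain.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] Let $1<p<N$, let $\Omega$ be any bounded $C^2$ domain and let $\Lambda>0$. For $p<q<\frac{Np}{N-p}$ there is a solution $u_q$ of \eqref{P} with $f(x,t)=e^{-\Lambda d(x)}t^{q-1}$ whose maximum points approach $\partial\Omega$ as $q\to\frac{Np}{N-p}$.
\item[(ii)] Let $1<p\le N-1$. There is a bounded smooth domain $\Omega\subset\R^N$ with the following property. For every $\delta>0$ there are $q>p$ and a solution of \eqref{P} with $f(t)=t^{q-1}$ having a local maximum point in $I_\delta(\partial\Omega)$.
\end{itemize}
\end{thm}

Hence, given a bounded $C^2$ domain and $\Lambda>0$, a uniform Hopf lemma holds \emph{if and only if} $p\ge N$. For autonomous sources, the question of Gidas, Ni and Nirenberg has a positive answer for $p\ge N$ and a negative one for $p\le N-1$. In particular the answer is negative for the Laplacian in every dimension $N\ge3$. We have not been able to decide the autonomous case in the remaining range $N-1<p<N$.

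For $p=2$ the concentration phenomena behind Theorem \ref{sharp} are known: see \cite{CaoPeng} for (i), and \cite{WYZ,PMP,ACP}, where the negative answer is implicit, for (ii). We give short variational proofs that work for all $p$.

In \cite{ES} the Hopf lemma is deduced from a classification in the half space $\R^N_+=\{x_N>0\}$, proved for solutions of $-\Delta_pu=u^{-\gamma}$ comparable to $x_N^{p/(\gamma+p-1)}$. Since our $\delta$ is proportional to $\rho$, we can argue in the opposite direction, and no bound on the solution is needed.

\begin{thm}\label{half}
Let $p\ge N$, $\Omega=\R^N_+$, and let $f=f(t)$ satisfy $(f_1)$ and $(f_3)$. Then \eqref{P} has a solution if and only if $\int_1^\infty f<\infty$. In this case the solutions are exactly the functions $u(x)=U_a(x_N)$, $a\ge0$, defined by
\begin{equation}\label{profile}
\int_0^{U_a(x_N)}\Big(a^p+\frac{p}{p-1}\int_s^\infty f(t)\,dt\Big)^{-1/p}ds=x_N .
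\end{equation}
\end{thm}

For $f(t)=t^{-\gamma}$, $\gamma>1$, the profile found in \cite{ES} is $U_0$. The monotonicity results for general sources that we know of in dimension $N\ge3$ assume that $u$ or $\nabla u$ is bounded on strips, see \cite{FMS,Le,MMS}. Such assumptions have been removed in the plane \cite{DS2,Le2}, and for $p=2$ with $f(t)=t^{-\gamma}$ \cite{MMS2}.

The classical use of a uniform Hopf lemma, going back to \cite{FLN}, is to rule out blow-up at the boundary.

\begin{thm}\label{bounds}
Let $p\ge N$, let $\Omega$ be a bounded $C^2$ domain and assume $(f_1)$--$(f_3)$. Suppose that $f(x,t)/t^{p-1}\to\infty$ as $t\to\infty$, uniformly in $\Omega$. Then there are $\delta_0,C>0$ such that every solution of \eqref{P} satisfies $u\le C$ in $I_{\delta_0}(\partial\Omega)$. If $p>N$, the bound holds in all of $\Omega$.
\end{thm}

For regular autonomous sources in strictly convex domains, bounds of this type are in \cite{DP}.

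The proofs are arranged as follows.
\begin{itemize}
\item[-] Section \ref{sec2} contains the main tool, Theorem \ref{spheres}, a moving spheres principle in arbitrary open sets. We take the smallest sphere for which the reflection inequality fails by an amount $\eps$, compare the equations at the contact point, and let $\eps\to0$.
\item[-] In Section \ref{sec3} we determine which spheres are allowed by the ball condition. This gives Theorems \ref{Hopf} and \ref{half}.
\item[-] In Section \ref{sec4} we prove Theorem \ref{sharp} using extremals of almost critical Sobolev quotients. In (ii) the role of the weight is played by the size of the orbits of a rotation group.
\item[-] Section \ref{sec5} is devoted to Theorem \ref{bounds}.
\item[-] The Appendix contains the proofs of two lemmas used in Section \ref{sec2}.
\end{itemize}

\section{Moving spheres without conformal invariance}\label{sec2}

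\begin{defn}\label{def}
A solution of \eqref{P} is a function $u\in W^{1,p}_{loc}(\Omega)\cap C(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, such that
\[
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int_\Omega f(x,u)\varphi\,dx\qquad\forall\varphi\in C_c^\infty(\Omega).
\]
\end{defn}

No condition is imposed at infinity. We use three standard facts. Bounded weak solutions of $-\Delta_pu=g\in L^\infty$ satisfy interior $C^{1,\alpha}$ estimates \cite{DB,T}. If they are of class $W^{1,p}$ up to a $C^{1,1}$ portion of the boundary and have zero trace there, they are of class $C^1$ up to that portion \cite{Lie}. Finally, a nonnegative supersolution of $\Delta_pu=0$ in a domain is either zero or positive; in the second case, if it is $C^1$ up to a boundary point with an interior tangent ball and vanishes there, its inner normal derivative is positive \cite{V}.

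We write $B_R=B_R(0)$ and, for $\lambda>0$,
\[
x^\lambda:=\frac{\lambda^2x}{|x|^2},\qquad u_\lambda(x):=u(x^\lambda).
\]
Note that no power of $|x|$ multiplies $u_\lambda$. The next two lemmas are proved in the Appendix.

\begin{lem}\label{inversion}
Let $u$ solve \eqref{P} and assume $(f_1)$. In the open set $\{x\ne0: x^\lambda\in\Omega\}$ we have, weakly,
\[
-\Delta_pu_\lambda=\Big(\frac{\lambda}{|x|}\Big)^{2p}f(x^\lambda,u_\lambda)+2(p-N)|\nabla u_\lambda|^{p-2}\,\frac{x\cdot\nabla u_\lambda}{|x|^2}.
\]
\end{lem}

The second lemma is a quantitative comparison principle for strictly ordered data, in the spirit of \cite{GV}. Its proof uses negative powers as test functions, as in Moser's method.

\begin{lem}\label{strict}
Let $p\ge2$, $B=B_{2r}(x_0)$, and let $u,v\in C^1(B)$ satisfy $u\le v$ and $|\nabla u|,|\nabla v|\le G$. Assume that, for some $c>0$ and $L\ge0$,
\[
-\Delta_pv+\Delta_pu\ge c-L(v-u)\qquad\text{weakly in }B.
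\]
Then, for every $k\ge2$,
\begin{equation}\label{negative}
\int_{B_r(x_0)}\Big(\frac{c}{v-u}\Big)^kdx\le C(N,p,k,r,G,L).
\end{equation}
In particular $v(x_0)>u(x_0)$.
\end{lem}

We can now state the moving spheres principle. The set $\Omega$ is not assumed to be smooth or bounded.

\begin{thm}\label{spheres}
Let $p\ge N$ and $0\notin\overline\Omega$, assume $(f_1)$, and let $u$ solve \eqref{P}. Let $R>0$ be such that
\begin{equation}\label{admissible}
sx\in\Omega\quad\text{and}\quad f(x,\cdot)\le s\,f(sx,\cdot)\qquad\text{for }x\in\overline\Omega\cap B_R,\quad 1<s<\frac{R^2}{|x|^2}.
\end{equation}
Assume either $(f_3)$(a) or
\begin{itemize}
\item[$(H)$] each point of $\partial\Omega\cap B_R$ has a neighborhood $V$ with $x\cdot\nabla u\ge0$ in $V\cap\Omega$.
\end{itemize}
Then $u\le u_\lambda$ in $\Omega\cap B_\lambda$ for every $\lambda<R$, and
\[
x\cdot\nabla u>0\qquad\text{in }\Omega\cap B_R.
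\]
\end{thm}

\begin{proof}
Fix $\mu<R$ and consider the set of pairs
\[
\mathcal K:=\big\{(x,y): x\in\overline\Omega,\ \ y=sx\text{ with }s\ge1,\ \ |x||y|\le\mu^2\big\}.
\]
It is compact, because $0\notin\overline\Omega$. By \eqref{admissible}, if $(x,y)\in\mathcal K$ and $y\ne x$, the segment $(x,y]$ lies in $\Omega$. The first assertion follows once we show that
\begin{equation}\label{order}
u(x)\le u(y)\qquad\forall(x,y)\in\mathcal K.
\end{equation}
Suppose that \eqref{order} is false. For all small $\eps>0$ the compact set
\[
\mathcal K_\eps:=\{(x,y)\in\mathcal K: u(x)\ge u(y)+\eps\}
\]
is then nonempty. Let $(x_\eps,y_\eps)$ minimize $|x||y|$ on $\mathcal K_\eps$, and put
\[
\lambda:=\sqrt{|x_\eps||y_\eps|},\qquad s_\eps:=\frac{|y_\eps|}{|x_\eps|}=\frac{\lambda^2}{|x_\eps|^2}.
\]
Since $u(x_\eps)\ge u(y_\eps)+\eps$, we have $x_\eps\in\Omega$ and $s_\eps>1$. Hence $|x_\eps|<\lambda$ and $y_\eps=x_\eps^\lambda\in\Omega$.

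\emph{Step 1: the inequality at the contact point.} By minimality,
\begin{equation}\label{minimal}
u(x)<u(y)+\eps\qquad\text{if }(x,y)\in\mathcal K\text{ and }|x||y|<\lambda^2.
\end{equation}
Apply this to the pairs $(x,x^{\lambda'})$ and let $\lambda'\uparrow\lambda$. We get $u\le u_\lambda+\eps$ in $\Omega\cap B_\lambda$. Equality holds at $x_\eps$, so that
\[
u(x_\eps)=u(y_\eps)+\eps,\qquad\nabla u(x_\eps)=\nabla u_\lambda(x_\eps).
\]
Next apply \eqref{minimal} to the pairs $(\tau x_\eps,y_\eps)$, with $\tau<1$ close to $1$. This gives $u(\tau x_\eps)<u(x_\eps)$, and therefore
\begin{equation}\label{sign}
x_\eps\cdot\nabla u_\lambda(x_\eps)=x_\eps\cdot\nabla u(x_\eps)\ge0.
\end{equation}
By Lemma \ref{inversion}, near $x_\eps$ the distribution $-\Delta_p(u_\lambda+\eps)+\Delta_pu$ is a continuous function. Its value at $x_\eps$ is
\[
s_\eps^p\,f(y_\eps,u(y_\eps))-f(x_\eps,u(x_\eps))+2(p-N)|\nabla u_\lambda(x_\eps)|^{p-2}\,\frac{x_\eps\cdot\nabla u_\lambda(x_\eps)}{|x_\eps|^2}.
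\]
This number cannot be positive. Otherwise Lemma \ref{strict}, applied in a small ball with $L=0$, would give $u_\lambda(x_\eps)+\eps>u(x_\eps)$; recall that $p\ge N\ge2$. The last term is nonnegative, by \eqref{sign} and because $p\ge N$. Using \eqref{admissible} and $p\ge2$ we conclude that
\begin{equation}\label{key}
f\big(x_\eps,u(y_\eps)+\eps\big)\ge s_\eps^p\,f\big(y_\eps,u(y_\eps)\big)\ge s_\eps\,f\big(x_\eps,u(y_\eps)\big).
\end{equation}

\emph{Step 2: the limit $\eps\to0$.} Along a sequence $\eps\to0$ we have $(x_\eps,y_\eps)\to(x_0,y_0)\in\mathcal K$, with $u(x_0)=u(y_0)$ and $|x_0|\le\mu<R$. There are two cases.

\textbf{Case 1: $x_0\in\partial\Omega$.} Then $u(y_0)=0$, so $y_0\notin\Omega$ and hence $y_0=x_0$. Suppose that $(f_3)$(a) holds. For small $\eps$ we have $0<u(y_\eps)<u(y_\eps)+\eps<t_0$, and \eqref{key} is impossible because $s_\eps>1$ and $f>0$. Suppose instead that $(H)$ holds. For small $\eps$ the segment $[x_\eps,y_\eps]$ lies in $V\cap\Omega$, so that $u(x_\eps)\le u(y_\eps)$. This is again a contradiction.

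\textbf{Case 2: $x_0\in\Omega$.} By $(f_1)$, $\log f$ is Lipschitz continuous near $(x_0,u(x_0))$, say with constant $K>0$. For small $\eps$, \eqref{key} gives
\[
0<\log s_\eps\le K\eps.
\]
In particular $y_0=x_0$. By the mean value theorem for $\tau\mapsto u(e^\tau x_\eps)$ on $[0,\log s_\eps]$, there is $\xi_\eps\in[x_\eps,y_\eps]$ with
\[
\xi_\eps\cdot\nabla u(\xi_\eps)=\frac{u(y_\eps)-u(x_\eps)}{\log s_\eps}=-\frac{\eps}{\log s_\eps}\le-\frac1K .
\]
Thus $x_0\cdot\nabla u(x_0)\le-1/K$, whereas \eqref{sign} gives $x_0\cdot\nabla u(x_0)\ge0$.

Both cases are impossible, and \eqref{order} is proved for every $\mu<R$. Letting $y\to x$ we also find that $x\cdot\nabla u\ge0$ in $\Omega\cap B_R$.

\emph{Step 3: the strict inequality.} Let $B=B_{2r}(x_0)$ be any ball with $\overline B\subset\Omega\cap B_R$. Fix $s_0>1$ such that $s_0|x|^2<R^2$ in $\overline B$. The set $\{sx: x\in\overline B,\ 1\le s\le s_0\}$ is a compact subset of $\Omega$. On it $\nabla u$ is bounded and $u$ takes values in a compact interval $J\subset(0,\infty)$. Let $m>0$ be the minimum of $f$ on $\overline B\times J$, and $L$ its Lipschitz constant there.

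For $1<s<s_0$ set $v_s(x):=u(sx)$. By \eqref{order}, $v_s\ge u$ in $B$. By \eqref{admissible},
\begin{align*}
-\Delta_pv_s+\Delta_pu&=s^pf(sx,v_s)-f(x,u)\\
&\ge s f(x,v_s)-f(x,u)\ge(s-1)m-L(v_s-u).
\end{align*}
Lemma \ref{strict} bounds $(s-1)/(v_s-u)$ in $L^k(B_r(x_0))$, uniformly in $s$. Letting $s\downarrow1$, Fatou's lemma yields
\[
\int_{B_r(x_0)}(x\cdot\nabla u)^{-k}\,dx<\infty\qquad\text{for every }k\ge2.
\]
If $x\cdot\nabla u$ vanished at $x_0$, we would have $0\le x\cdot\nabla u\le C|x-x_0|^\alpha$ in $B_r(x_0)$, and the integral would diverge for $k\alpha\ge N$. Hence $x_0\cdot\nabla u(x_0)>0$.
\end{proof}

\section{Monotonicity near the boundary and proofs of Theorems \ref{Hopf} and \ref{half}}\label{sec3}

We first apply Theorem \ref{spheres} with an arbitrary exterior point as center.

\begin{prop}\label{center}
Let $p\ge N$, let $\Omega$ satisfy the ball condition with radius $\rho$, and assume $(f_1)$--$(f_3)$ with $\Lambda\rho\le1$. Let $z\in\R^N$ be such that $a:=\dist(z,\Omega)\in(0,\rho/2]$. Then every solution of \eqref{P} satisfies
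\[
(x-z)\cdot\nabla u(x)>0\qquad\text{for all }x\in\Omega\text{ with }|x-z|^4<2\rho a^3.
\]
\end{prop}

\begin{proof}
We may take $z=0$. Set $\ell:=\sqrt{2\rho a}$ and $R:=\sqrt{a\ell}$, so that $R^4=2\rho a^3$ and $a\le R\le\ell\le\rho$.

Let $y\in\partial\Omega$ with $|y|\le\ell$. The interior ball at $y$ has distance at least $a$ from the origin, that is $|y+\rho\,\mathbf n(y)|\ge\rho+a$. Squaring,
\begin{equation}\label{transversal}
2\rho\,y\cdot\mathbf n(y)\ge2\rho a+a^2-|y|^2>0.
\end{equation}
Consequently, for $s$ close to $1$, the point $sy$ belongs to the interior ball at $y$ if $s>1$, and to the exterior ball if $s<1$.

We now check \eqref{admissible}. Let $x\in\overline\Omega\cap B_R$. For $1<s<R^2/|x|^2$ we have $|sx|<R^2/a=\ell$. By the previous observation, $sx\in\Omega$ for $s>1$ close to $1$. If there were a first $s$ in this interval with $sx\in\partial\Omega$, the points of the ray just before $sx$ would lie in an exterior ball, which is absurd. So $sx\in\Omega$ in the whole interval. Moreover $\Lambda|sx|\le\Lambda\rho\le1$, and $(f_2)$ gives
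\[
\log\frac{f(x,t)}{f(sx,t)}\le\Lambda(s-1)|x|\le\frac{s-1}{s}\le\log s .
\]

If $(f_3)$(a) holds, Theorem \ref{spheres} gives the conclusion. If $(f_3)$(b) holds, we verify $(H)$. In this case $f(x,u)$ is bounded on bounded subsets of $\Omega$. Let $0\le\varphi\in C_c^\infty(\R^N)$ and test the equation with $(u-\eps)^+\varphi^p$, which has compact support in $\Omega$. By Young's inequality,
\[
\int_{\{u>\eps\}}|\nabla u|^p\varphi^p\,dx\le C\int_\Omega\big(u^p|\nabla\varphi|^p+f(x,u)u\,\varphi^p\big)\,dx .
\]
Letting $\eps\to0$ we obtain $\varphi u\in W_0^{1,p}(\Omega)$. By the results of \cite{Lie,V} recalled in Section \ref{sec2}, $u$ is $C^1$ up to the boundary, and $\nabla u(y)$ is a positive multiple of $\mathbf n(y)$ at each $y\in\partial\Omega$. Then $(H)$ follows from \eqref{transversal}, and Theorem \ref{spheres} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hopf}]
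The ball condition is preserved when the radius decreases. Replacing $\rho$ by $\min\{\rho,1/\Lambda\}$, we may assume that $\Lambda\rho\le1$ and $\delta=\beta^4\rho/20$. Let $x\in I_\delta(\partial\Omega)$, write $d=d(x)$ and $\eta=\eta(x)$, and let $\nu$ be a unit vector with $\nu\cdot\eta\ge\beta$. We choose
\[
r:=\frac{\beta^3\rho}{5},\qquad z:=x-r\nu .
\]
Then $d<\beta r/4$ and $r^2/(2\rho)\le\beta r/10$. The exterior ball at $\hat x$ has center $c=x-(\rho+d)\eta$, and
\[
|z-c|\le\big((\rho+d)^2-2\beta r(\rho+d)+r^2\big)^{1/2}\le\rho+d-\beta r+\frac{r^2}{2\rho}<\rho-\frac{\beta r}{2}.
\]
Hence $a=\dist(z,\Omega)$ satisfies $\beta r/2<a\le r\le\rho/2$. It follows that
\[
2\rho a^3>\frac{\beta^3\rho}{4}\,r^3>r^4=|x-z|^4 .
\]
Proposition \ref{center} gives $r\,\partial_\nu u(x)=(x-z)\cdot\nabla u(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Let $u$ be a solution. We have $\Lambda=0$, and the half space satisfies the ball condition with every radius. By Theorem \ref{Hopf}, $\partial_\nu u>0$ in $\R^N_+$ for every unit vector $\nu$ with $\nu_N>0$. Letting $\nu\to\pm e_i$, $i<N$, we find that $u(x)=U(x_N)$. Moreover $U'>0$, and $((U')^{p-1})'=-f(U)$ holds in the classical sense.

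Thus $U'$ decreases to a limit $a\ge0$. The function $U$ is unbounded, for otherwise $f(U)$ would tend to a positive constant and $(U')^{p-1}$ would become negative. Since
\[
\frac{p-1}{p}(U')^p+\int_1^Uf(t)\,dt
\]
is constant, we obtain $\int_1^\infty f<\infty$ and
\begin{equation}\label{firstintegral}
(U')^p=a^p+\frac p{p-1}\int_U^\infty f(t)\,dt .
\end{equation}
Together with $U(0)=0$, this is \eqref{profile}.

Conversely, let $\int_1^\infty f<\infty$ and $a\ge0$. The integrand in \eqref{profile} is positive and increasing in $s$. So \eqref{profile} defines an increasing homeomorphism $U_a$ of $[0,\infty)$, which satisfies \eqref{firstintegral}. Differentiating, we see that $U_a(x_N)$ solves \eqref{P}.
\end{proof}

\section{Concentration at the boundary: proof of Theorem \ref{sharp}}\label{sec4}

Let $n\ge p$ be an integer. Set $p^*:=np/(n-p)$ if $p<n$, and $p^*:=\infty$ if $p=n$. For a nonempty bounded open set $U\subset\R^n$ and $p<q<p^*$ let
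\[
\sigma_q(U):=\inf_{v\in W_0^{1,p}(U)\setminus\{0\}}\frac{\|\nabla v\|_p^p}{\|v\|_q^p}>0,\qquad\sigma_q:=\sigma_q(B_1).
\]
All limits in this section are taken as $q\uparrow p^*$. By scaling, $\sigma_q(B_r)=r^{n-p-np/q}\sigma_q$, and the exponent tends to zero. Since $U$ contains a ball and is contained in another one,
\begin{equation}\label{sigma}
\sigma_q(U)=(1+o(1))\,\sigma_q\qquad\text{for every fixed }U.
\end{equation}
Testing with a fixed function shows that $\sigma_q$ stays bounded. If $p<n$, it also stays away from zero, by the Sobolev and H\"older inequalities.

Below we minimize subcritical quotients. Nonnegative minimizers exist by compactness of the embedding, and they are bounded by Moser iteration. By \cite{Lie,V} they are positive and of class $C^1$ up to the boundary.

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
Take $n=N$ and $K:=e^{-\Lambda d}$. Let
\[
m_q:=\min_{v\in W_0^{1,p}(\Omega)\setminus\{0\}}\frac{\|\nabla v\|_p^p}{\big(\int_\Omega K|v|^q\big)^{p/q}} .
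\]
A multiple $u_q$ of a positive minimizer solves \eqref{P} with $f(x,t)=K(x)t^{q-1}$, and
\[
\int_\Omega|\nabla u_q|^p=\int_\Omega Ku_q^q=m_q^{q/(q-p)} .
\]
For every $\eps>0$ we have $\sigma_q(\Omega)\le m_q\le e^{\Lambda\eps}\sigma_q(I_\eps(\partial\Omega))$. By \eqref{sigma}, $m_q=(1+o(1))\sigma_q$. In particular $\int Ku_q^q$ stays between two positive constants. From
\[
\sigma_q(\Omega)\Big(\int_\Omega u_q^q\Big)^{p/q}\le m_q\Big(\int_\Omega Ku_q^q\Big)^{p/q}
\]
we deduce that $\int(1-K)u_q^q\to0$. Therefore
\begin{equation}\label{nomass}
\int_{\Omega\cap\{d\ge\eps\}}u_q^q\,dx\to0\qquad\text{for every }\eps>0 .
\end{equation}
As $\int u_q^q$ stays away from zero, this forces $M_q:=\max u_q\to\infty$.

Let $u_q(x_q)=M_q$, and suppose that $d(x_q)\ge2\eps>0$ along a sequence. Set $\mu_q:=M_q^{(p-q)/p}\to0$. The functions $U_q(y):=u_q(x_q+\mu_qy)/M_q$ satisfy $0<U_q\le1=U_q(0)$ and $|\Delta_pU_q|\le1$ in $B_1$. By the interior estimates, $U_q\ge1/2$ in a ball $B_c$ independent of $q$. Hence
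\[
\int_{B_{c\mu_q}(x_q)}u_q^q\,dx\ge2^{-q}|B_c|\,M_q^{N-q(N-p)/p}\ge2^{-p^*}|B_c| .
\]
This contradicts \eqref{nomass}, and so $d(x_q)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Let $n$ be the integer with $n-1<p\le n$. Then $n\ge2$ and $k:=N-n\ge1$. Write $x=(x',x'')\in\R^{k+1}\times\R^{n-1}$ and consider the solid torus
\[
\Omega:=\big\{x\in\R^N:(|x'|-2)^2+|x''|^2<1\big\}.
\]
We look for solutions of the form $u(x)=v(z)$, where
\[
z=(z_1,z''):=\Big(\frac{|x'|^{k+1}-1}{k+1},\,x''\Big)\in\R^n .
\]
The variable $z$ ranges over a bounded smooth domain $D\subset\{z_1>0\}$, which meets $\{z_1<\eps\}$ for every $\eps>0$. Note that $d(x)\le|x'|-1\le z_1$ in $\Omega$. The function $w:=|x'|^k$ is increasing in $z_1$ and equals $1$ at $z_1=0$. Up to the common factor $|\mathbb S^k|$, the integrals $\int_\Omega|u|^q\,dx$ and $\int_\Omega|\nabla u|^p\,dx$ are equal to $\|v\|_q^q$ and
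\[
E(v):=\int_D\big(w^2|\partial_1v|^2+|\nabla''v|^2\big)^{p/2}dz\ \ge\ \|\nabla v\|_p^p .
\]

For $p<q<p^*$ let $m_q$ be the minimum of $E(v)/\|v\|_q^p$ in $W_0^{1,p}(D)\setminus\{0\}$. Let $v_q$ be a positive minimizer with $E(v_q)=1$, extended by zero to $\R^n$. A multiple of $v_q(z)$ solves \eqref{P} with $f(t)=t^{q-1}$, as one sees by averaging test functions over the rotations of $x'$. Fix $\eps>0$. It suffices to prove that, for $q$ close to $p^*$, $v_q$ has a local maximum point in $D\cap\{z_1<2\eps\}$.

\emph{Claim 1.} We have
\begin{equation}\label{claim1}
\sigma_q\|v_q\|_q^p\to1\qquad\text{and}\qquad\int_{\{z_1>\eps\}}|\partial_1v_q|^p\,dz\to0 .
\end{equation}
For $U=D\cap\{z_1<\eps'\}$ we have $\sigma_q(D)\le m_q\le(\sup_Uw)^p\sigma_q(U)$. Since $\eps'>0$ is arbitrary, \eqref{sigma} gives $m_q=(1+o(1))\sigma_q$, which is the first limit. It follows that
\[
1=E(v_q)\ge\|\nabla v_q\|_p^p\ge\sigma_q(D)\|v_q\|_q^p\to1 ,
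\]
so that $E(v_q)-\|\nabla v_q\|_p^p\to0$. In $\{z_1>\eps\}$ we have $w^2\ge1+b$ for some $b>0$. Given $\theta>0$, on the part of this set where $|\partial_1v_q|\ge\theta|\nabla v_q|$ the integrand of $E$ is at least $(1+b\theta^2)^{p/2}|\nabla v_q|^p$. Hence the integral of $|\nabla v_q|^p$ over that part tends to zero. Over the remaining part, the integral of $|\partial_1v_q|^p$ is at most $\theta^p$. As $\theta$ is arbitrary, the second limit follows.

\emph{Claim 2.} There are $t_q\in(\eps,2\eps)$ such that $\tau_q:=\max v_q(t_q,\cdot)\to0$.

By Fubini's theorem we can choose $t_q\in(\eps,2\eps)$ with
\[
\int_{\R^{n-1}}|\nabla''v_q(t_q,z'')|^p\,dz''\le\frac1\eps .
\]
Integrating $\partial_1v_q$ in $z_1$ from $t_q$ to $\infty$ and using \eqref{claim1}, we see that $v_q(t_q,\cdot)\to0$ in $L^p(\R^{n-1})$. These functions are supported in a fixed ball of $\R^{n-1}$. Since $p>n-1$, the embedding of $W^{1,p}$ of this ball into the continuous functions is compact, and the convergence is uniform.

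Suppose now that, along a sequence $q\uparrow p^*$, $v_q$ has no local maximum point in $D\cap\{z_1<2\eps\}$. Then $v_q\le\tau_q$ in $\{z_1\le t_q\}$, and $\bar v_q:=(v_q-\tau_q)^+$ vanishes in $\{z_1\le\eps\}$. By the two claims and the boundedness of $\sigma_q$,
\[
\|\nabla\bar v_q\|_p\le1,\qquad\|\partial_1\bar v_q\|_p\to0,\qquad\sigma_q\|\bar v_q\|_q^p\to1 .
\]
The compressed functions $\tilde v_q(z):=\bar v_q(2z_1,z'')$ are supported in a fixed ball and satisfy
\[
\|\nabla\tilde v_q\|_p^p\le\frac12+o(1),\qquad\sigma_q\|\tilde v_q\|_q^p=2^{-p/q}+o(1).
\]
By \eqref{sigma} we get $2^{-p/q}\le\frac12+o(1)$. This is impossible, because $p/q\to1-p/n<1$.
\end{proof}

\section{A priori bounds: proof of Theorem \ref{bounds}}\label{sec5}

We follow the scheme of \cite{FLN}, with Theorem \ref{Hopf} in place of the moving planes.

\begin{proof}[Proof of Theorem \ref{bounds}]
Let $u$ be a solution and $0\le\varphi\in C_c^\infty(\Omega)$. Testing the equation with $\varphi^pu^{1-p}$ gives
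\[
\int_\Omega\frac{f(x,u)}{u^{p-1}}\varphi^p+(p-1)\int_\Omega|\nabla\log u|^p\varphi^p\le p\int_\Omega|\nabla\log u|^{p-1}\varphi^{p-1}|\nabla\varphi| .
\]
By the Young and H\"older inequalities, respectively,
\begin{equation}\label{picone}
\int_\Omega\frac{f(x,u)}{u^{p-1}}\varphi^p\le\int_\Omega|\nabla\varphi|^p,\qquad
\int_\Omega|\nabla\log u|^p\varphi^p\le\Big(\frac p{p-1}\Big)^p\int_\Omega|\nabla\varphi|^p .
\end{equation}

Let $\delta$ be given by Theorem \ref{Hopf} for $\beta=1/2$, and set $\delta_0:=\delta/2$. The field $\eta=\nabla d$ is uniformly continuous in $I_\delta(\partial\Omega)$. Fix $h\in(0,\delta_0)$ such that $|\eta(x)-\eta(y)|\le1/4$ whenever $x,y\in I_\delta(\partial\Omega)$ and $|x-y|\le h$.

Let $x\in I_{\delta_0}(\partial\Omega)$, and let $\nu$ be a unit vector with $|\nu-\eta(x)|\le1/4$. As long as the segment $x+t\nu$, $0\le t\le h$, stays in $\Omega$, we have $d<\delta$ and $\nu\cdot\eta\ge1/2$ on it. Hence both $d$ and $u$ increase along it, and the whole segment lies in $\Omega$. The union of these segments contains a ball $B$, with radius depending only on $h$, in which $u\ge u(x)$. The first inequality in \eqref{picone} yields
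\[
\inf_{y\in\Omega,\ t\ge u(x)}\frac{f(y,t)}{t^{p-1}}\le\lambda_1(B),
\]
where $\lambda_1(B)$ is the first Dirichlet eigenvalue of $-\Delta_p$ in $B$. By the superlinearity of $f$, this bounds $u(x)$ independently of $u$ and $x$.

Let now $p>N$. By the second inequality in \eqref{picone} and Morrey's embedding, the oscillation of $\log u$ on $B_r(y)$ is at most $C(N,p)$ whenever $B_{2r}(y)\subset\Omega$. If $x\in\Omega$ and $d(x)\ge\delta_0$, we move from $x$ towards a nearest boundary point until $d=\delta_0/2$. This segment is covered by a bounded number of such balls with $r=\delta_0/4$, and it ends in $I_{\delta_0}(\partial\Omega)$. The bound in $\Omega$ follows.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{inversion}]
The differential of $x\mapsto x^\lambda$ is $h(x):=\lambda^2/|x|^2$ times an orthogonal matrix. Changing variables in Definition \ref{def}, we find that for every test function $\psi$ supported in $\{x\ne0:x^\lambda\in\Omega\}$
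\[
\int h^{N-p}|\nabla u_\lambda|^{p-2}\nabla u_\lambda\cdot\nabla\psi\,dx=\int h^Nf(x^\lambda,u_\lambda)\,\psi\,dx .
\]
Take $\psi=h^{p-N}\varphi$. Since $\nabla\log h=-2x/|x|^2$, we obtain
\[
\int|\nabla u_\lambda|^{p-2}\nabla u_\lambda\cdot\Big(\nabla\varphi-2(p-N)\frac{x}{|x|^2}\varphi\Big)dx=\int h^pf(x^\lambda,u_\lambda)\,\varphi\,dx ,
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strict}]
For $\eps>0$ set $w:=v-u+\eps$ and
\[
F:=|\nabla v|^{p-2}\nabla v-|\nabla u|^{p-2}\nabla u .
\]
Then $F=A\nabla w$, where $A$ is the average of the Hessian of $\xi\mapsto|\xi|^p/p$ over the segment from $\nabla u$ to $\nabla v$. As $p\ge2$, the matrix $A$ is symmetric with eigenvalues in $[0,\Gamma]$, where $\Gamma:=(p-1)G^{p-2}$. Hence $|F|^2\le\Gamma\,F\cdot\nabla w$.

Let $\varphi\in C_c^\infty(B)$ satisfy $0\le\varphi\le1$, $\varphi=1$ in $B_r(x_0)$ and $|\nabla\varphi|\le2/r$. Put $\zeta:=\varphi^2/w$ and use $\zeta^k\in C_c^1(B)$ as a test function. By Young's inequality,
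\begin{align*}
\int_B(c-Lw)\zeta^k&\le-k\int_B\varphi^{2k}w^{-k-1}F\cdot\nabla w+2k\int_B\varphi^{2k-1}w^{-k}F\cdot\nabla\varphi\\
&\le k\Gamma\int_B\zeta^{k-1}|\nabla\varphi|^2 .
\end{align*}
Since $w\zeta^k\le\zeta^{k-1}$, we get $c\int_B\zeta^k\le(L+4k\Gamma r^{-2})\int_B\zeta^{k-1}$. H\"older's inequality now gives
\[
\|c\,\zeta\|_{L^k(B)}\le\big(L+4k\Gamma r^{-2}\big)|B|^{1/k},
\]
and \eqref{negative} follows as $\eps\to0$.

Finally, if $v(x_0)=u(x_0)$, then $v-u\le2G|x-x_0|$ in $B$. The integral in \eqref{negative} would then diverge for $k=N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} N. Ackermann, M. Clapp and A. Pistoia, \emph{Boundary clustered layers near the higher critical exponents}, J. Differential Equations 254 (2013).

\bibitem{CaoPeng} D. Cao and S. Peng, \emph{The asymptotic behaviour of the ground state solutions for H\'enon equation}, J. Math. Anal. Appl. 278 (2003).

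\bibitem{CP} A. Castro and R. Pardo, \emph{A priori bounds for positive solutions of subcritical elliptic equations}, arXiv:1303.0648.

\bibitem{CL} W. Chen and C. Li, \emph{A priori estimates for solutions to nonlinear elliptic equations}, Arch. Rational Mech. Anal. 122 (1993).

\bibitem{DQ} W. Dai and G. Qin, \emph{Method of scaling spheres: Liouville theorems in inner or outer (unbounded or bounded) generalized radially convex domains, blowing-up analysis on domains with not necessarily $C^1$ boundary and other applications}, arXiv:2302.13988.

\bibitem{DP} L. Damascelli and R. Pardo, \emph{A priori estimates for some elliptic equations involving the $p$-Laplacian}, arXiv:1709.05537.

\bibitem{DS} L. Damascelli and B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations 206 (2004).

\bibitem{DS2} L. Damascelli and B. Sciunzi, \emph{Monotonicity of the solutions of some quasilinear elliptic equations in the half-plane, and applications}, Differential Integral Equations 23 (2010).

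\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982).

\bibitem{PMP} M. del Pino, M. Musso and F. Pacard, \emph{Bubbling along boundary geodesics near the second critical exponent}, J. Eur. Math. Soc. 12 (2010).

\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983).

\bibitem{ES} F. Esposito and B. Sciunzi, \emph{On the H\"opf boundary lemma for quasilinear problems involving singular nonlinearities and applications}, arXiv:1810.13294.

\bibitem{FMS} A. Farina, L. Montoro and B. Sciunzi, \emph{Monotonicity in half-spaces of positive solutions to $-\Delta_pu=f(u)$ in the case $p>2$}, arXiv:1509.03897.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

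\bibitem{GV} M. Guedda and L. V\'eron, \emph{Quasilinear elliptic equations involving critical Sobolev exponents}, Nonlinear Anal. 13 (1989).

\bibitem{KV} S. Kamin and L. V\'eron, \emph{Flat core properties associated to the $p$-Laplace operator}, Proc. Amer. Math. Soc. 118 (1993).

\bibitem{LM} A. C. Lazer and P. J. McKenna, \emph{On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc. 111 (1991).

\bibitem{Le} P. Le, \emph{Quasilinear elliptic problems with singular nonlinearities in half-spaces}, arXiv:2409.19557.

\bibitem{Le2} P. Le, \emph{Sharp boundary asymptotics and monotonicity for singular quasilinear elliptic equations with gradient terms in half-spaces}, arXiv:2508.08859.

\bibitem{LZ} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995).

\bibitem{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

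\bibitem{Lin} P. Lindqvist, \emph{A remark on the Kelvin transform for a quasilinear equation}, preprint (2016).

\bibitem{MW} L. Ma and J. Wei, \emph{Convergence for a Liouville equation}, Comment. Math. Helv. 76 (2001).

\bibitem{MMS2} L. Montoro, L. Muglia and B. Sciunzi, \emph{The classification of all weak solutions to $-\Delta u=u^{-\gamma}$ in the half-space}, preprint (2024).

\bibitem{MMS} L. Montoro, L. Muglia and B. Sciunzi, \emph{Monotonicity results in half spaces for quasilinear elliptic equations involving a singular term}, arXiv:2502.20949.

\bibitem{T} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{V} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984).

\bibitem{WYZ} J. Wei, D. Ye and F. Zhou, \emph{Analysis of boundary bubbling solutions for an anisotropic Emden--Fowler equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

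\end{thebibliography}

\end{document}
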